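\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{quoted}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Reali}{\mathcal{R}}
\newcommand{\tReali}{\widetilde{\mathcal{R}}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title{VC density over valued fields by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu and Patel proved that $n$ members of a definable family of subsets of a $k$-dimensional variety over an algebraically closed valued field realize $O(n^k)$ patterns of membership. They deduced this from a bound on Betti numbers in Berkovich spaces. We give a one-page proof that uses no topology. After eliminating quantifiers, we attach a polynomial of degree $O(n)$ to each pattern, and the ultrametric inequality shows that these polynomials are linearly independent. The resulting bound is explicit, and for quantifier-free formulas it holds over every valued field.

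We also give a short proof of their bound on Betti numbers, and remove the hypothesis that the formula has no negations. This second proof still uses the tameness theorems of Hrushovski and Loeser, but it needs no tubes, infinitesimals or limits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives new proofs of the results of Basu and Patel \cite{BP} on definable families over algebraically closed valued fields. Their main result is an optimal bound on the number of $0/1$ patterns realized by such a family, and hence on its Vapnik--Chervonenkis codensity. We show that it follows from a dimension count in a space of polynomials. We then prove their topological theorem by an independent argument on a finite simplicial complex.

We begin with the quantities to be bounded.

\subsection{Combinatorial definitions}

We write $\#A$ for the cardinality of a finite set $A$, and $[1,n]$ for $\{1,\ldots,n\}$. Let $V,W$ be sets and let $X\subset V\times W$. Given $\bar w=(w_1,\ldots,w_n)\in W^n$, the \emph{$0/1$ pattern} of a point $v\in V$ is the vector $\sigma\in\{0,1\}^n$ with $\sigma_j=1$ exactly when $(v,w_j)\in X$. We let
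\[
\chi_{X,V,W}(n)
\]
be the maximum, over $\bar w\in W^n$, of the number of distinct patterns of points of $V$.

For $v\in V$ put $X_v=\{w\in W \mid (v,w)\in X\}$. Let $\pi(n)$ be the maximum of $\#\{A\cap X_v \mid v\in V\}$ over all subsets $A\subset W$ with $n$ elements. The \emph{VC-codensity} of the family is
\[
\vcd(X,V,W)=\limsup_{n\to\infty}\frac{\log \pi(n)}{\log n}.
\]
When $X$ is defined by a formula $\phi(\overline X;\overline Y)$, and $V,W$ are the full ranges of the tuples $\overline X,\overline Y$, we write $\vcd(\phi)$. The length of $\overline X$ is denoted by $|\overline X|$.

\subsection{History and related work}

R\'onyai, Babai and Ganapathy \cite{RBG} showed that $n$ polynomials of bounded degree in $k$ variables over a field have $O(n^k)$ zero patterns. They attach to each pattern the product of the polynomials that do not vanish on it, and prove that these products are linearly independent. For real closed fields and o-minimal structures, bounds of the same order were obtained by topological methods in \cite{BPR,Basu}.

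For algebraically closed valued fields of residue characteristic zero, Aschenbrenner, Dolich, Haskell, Macpherson and Starchenko \cite[Corollary~6.3]{ADHMS} proved that $\vcd(\phi)\le 2|\overline X|$. Basu and Patel \cite{BP} reached the optimal bound $|\overline X|$ in all characteristics. They pass to the Berkovich analytification, where the theory of Hrushovski and Loeser \cite{HL} is available, and bound the Betti numbers of the sets on which the pattern is constant. Most of their proof is spent comparing these sets with sets built from tubes that depend on four nested infinitesimals.

Cubides Kovacsics, Edmundo and Ye \cite[\S2.2]{CEY} proposed a simpler route to such bounds on Betti numbers, in arbitrary rank. It would combine their sheaf cohomology of stable completions with the o-minimal bounds of \cite{Basu}, and it is stated there under finiteness and invariance assumptions on that cohomology. It too rests on \cite{HL}. We know of no earlier proof of the optimal bound on patterns that avoids this theory.

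Our proof of the bound on patterns extends the argument of \cite{RBG}. The new point is the choice of polynomials. For each comparison between $|f|$ and $|g|$, we take as a factor whichever of $f,g$ is larger at a point realizing the pattern. We then use the familiar fact that a vanishing sum in a valued field cannot have a single largest term, which also underlies tropical independence \cite{JP}.

Our proof of the bound on Betti numbers keeps the Mayer--Vietoris counting of \cite{BPR,Basu,BP}. In the spirit of the suggestion in \cite{CEY}, we carry it out on the Hrushovski--Loeser skeleton. There the standard retraction onto a subcomplex of a barycentric subdivision does the work of the tubes.

\medskip
\noindent\textbf{Outline of the paper.}
Notation is fixed in \S\ref{subsec:acvf} and the results are stated in \S\ref{subsec:results}. After an overview in \S\ref{subsec:outline}, we prove the bound on patterns in \S\ref{subsec:patterns}, the bound on VC-codensity in \S\ref{subsec:vcd}, and the bound on Betti numbers in \S\ref{subsec:betti}. The appendix states the topological theorems that we quote. They are used only in \S\ref{subsec:betti}.

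\section{Main results}

\subsection{Valued fields and their definable sets}
\label{subsec:acvf}

Let $K$ be a field with a non-archimedean valuation $|\cdot|:K\to\Gamma\cup\{0\}$, written multiplicatively. The value group $\Gamma=|K^\times|$ may have any rank. Let $\cL$ be the two-sorted language of valued fields, with the ring operations on $K$, the order and multiplication on $\Gamma\cup\{0\}$, and the map $|\cdot|$. Formulas may have parameters from both sorts. Unless we say otherwise, their free variables are of the field sort. The subset of $V(K)$ defined by a formula $\phi$ is denoted by $\Reali(\phi,V)(K)$.

An \emph{atom} is a formula $|F|\le |G|$, where $F,G$ are polynomials over $K$. This includes $F=0$, and also $|F|\le\lambda\cdot|G|$ for $\lambda\in\Gamma\cup\{0\}$, because $\lambda=|c|$ for some $c\in K$. We use two classical facts.

\smallskip
\noindent\emph{Quantifier elimination.} If $K$ is algebraically closed, every formula is equivalent in $K$ to a Boolean combination of atoms. For a nontrivial valuation this goes back to Robinson \cite{Rob}; see \cite[Theorem~7.1]{HHM}. For the trivial valuation, $|x|\le|y|$ means that $x=0$ or $y\ne0$, so the statement is quantifier elimination for algebraically closed fields.

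\smallskip
\noindent\emph{Growth of the Hilbert function.} Let $V\subset\bbA^N_K$ be a closed subvariety of dimension $k$. Let $\HF_V(D)$ be the dimension of the image, in the coordinate ring $K[V]$, of the polynomials of degree at most $D$. For large $D$ this is a polynomial in $D$ of degree $k$ \cite[Chapter~9, \S3]{CLO}. Hence there is a constant $c_V$ with
\begin{equation}
\label{eqn:hilbert}
\HF_V(D)\le c_V\,(D+1)^k\qquad\text{for all } D\ge0 .
\end{equation}
For $V=\bbA_K^k$ we have $\HF_V(D)=\binom{D+k}{k}$.

\subsection{Statements}
\label{subsec:results}

Part (\ref{item:main}) of the next theorem is \cite[Theorem~1]{BP}. Part (\ref{item:explicit}) is the explicit form in which we prove it.

\begin{theorem}[Number of $0/1$ patterns]
\label{thm:patterns}
Let $K$ be a valued field, let $V\subset\bbA_K^N$ and $W\subset\bbA_K^M$ be closed subvarieties, and let $k=\dim V$. Let $\phi(\overline X;\overline Y)$ be an $\cL$-formula with $|\overline X|=N$ and $|\overline Y|=M$, and put
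\[
\chi(n)=\chi_{\Reali(\phi,V\times W)(K),\,V(K),\,W(K)}(n).
\]
\begin{enumerate}[\rm(a)]
\item\label{item:explicit}
If $\phi$ is a Boolean combination of $s$ atoms whose polynomials have degree at most $d$ in $\overline X$, then $\chi(n)\le \HF_V(sdn)$ for all $n>0$. For $V=\bbA^k_K$ this reads $\chi(n)\le\binom{sdn+k}{k}$.
\item\label{item:main}
If $K$ is algebraically closed and $\phi$ is arbitrary, then there is a constant $C$, depending only on $\phi$ and $V$, such that $\chi(n)\le C\,n^k$ for all $n>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[VC-codensity; {\cite[Corollary~1]{BP}}]
\label{cor:vcd}
Over an algebraically closed valued field, every $\cL$-formula $\phi(\overline X;\overline Y)$ with parameters, in free variables of either sort, satisfies $\vcd(\phi)\le|\overline X|$.
\end{corollary}

The exponent cannot be lowered. For instance, the formula $\prod_{l=1}^k(X_l-Y)=0$ realizes at least $\binom nk$ patterns on any $n$ distinct values of $Y$.

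For the topological statement, assume that $K$ is algebraically closed and complete, with $\Gamma\subset\bbR_{>0}$. The Berkovich space $V^\an$, denoted by $B_{\mathbf F}(V)$ in \cite{HL,BP}, is the set of multiplicative seminorms on $K[V]$ that extend $|\cdot|$. It carries the coarsest topology for which $x\mapsto|f(x)|$ is continuous for every $f\in K[V]$. A Boolean combination $\psi$ of atoms defines, by the same inequalities, a subspace $\tReali(\psi,V)\subset V^\an$.

Given $\phi(\overline X;\overline Y)$, a tuple $\bar w\in W(K)^n$, a subset $I\subset[1,n]$ and $\tau\in\{0,1\}^I$, we put
\[
\tReali(\tau,\bar w)=\tReali\Bigl(\bigwedge_{j\in I,\ \tau_j=1}\phi(\cdot,w_j)\ \wedge\bigwedge_{j\in I,\ \tau_j=0}\neg\phi(\cdot,w_j),\ V\Bigr).
\]
For $I=\emptyset$ this is $V^\an$. We write $b_i(\cdot)$ for the dimension of the $i$-th singular cohomology group with rational coefficients.

\begin{theorem}[Betti numbers]
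\label{thm:betti}
Let $K$ be an algebraically closed complete valued field with $\Gamma\subset\bbR_{>0}$. Let $V\subset\bbA_K^N$ and $W\subset\bbA_K^M$ be closed subvarieties, let $k=\dim V$, and let $\phi(\overline X;\overline Y)$ be any Boolean combination of atoms. There is a constant $C=C_{\phi,V,W}$ such that for all $n>0$, all $\bar w\in W(K)^n$ and all $0\le i\le k$,
\[
\sum_{\sigma\in\{0,1\}^n} b_i\bigl(\tReali(\sigma,\bar w)\bigr)\le C\,n^{k-i}.
\]
\end{theorem}

The case in which $\phi$ contains no negations is \cite[Theorem~2]{BP}.

\section{Proofs of the main results}

\subsection{Outline of the methods}
\label{subsec:outline}

The two theorems are proved independently of each other.

For Theorem~\ref{thm:patterns} we produce one polynomial of degree at most $sdn$ for each pattern of the atoms, and show that these polynomials are linearly independent on $V(K)$ (Proposition~\ref{prop:independence}). The only outside results used are the two facts of \S\ref{subsec:acvf}.

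For Theorem~\ref{thm:betti} there are three steps.
\begin{enumerate}[Step 1.]
\item We replace $V^\an$ by a simplicial complex of dimension at most $k$ whose vertices are labelled by patterns (Lemma~\ref{lem:model}).
\item The simplices on which the $j$-th coordinate of the label is constant form a subcomplex $E_j$. The sum to be estimated is then exactly $b_i(E_1\cap\cdots\cap E_n)$.
\item We bound this number in terms of intersections of at most $k-i$ of the $E_j$ (Lemma~\ref{lem:MV}). Their Betti numbers are bounded independently of $n$ and $\bar w$.
\end{enumerate}
As in \cite{BP}, the existence of a skeleton and the finiteness of homotopy types in a fixed family are taken from \cite{HL}, and we do not reprove them. Neither statement gives any estimate in terms of $n$.

\subsection{Proof of Theorem~\ref{thm:patterns}}
\label{subsec:patterns}

\begin{proposition}
\label{prop:independence}
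Let $K$ be a valued field, $S$ a set, and $f_1,g_1,\ldots,f_m,g_m$ functions from $S$ to $K$. Let $\cE$ be the $K$-vector space of functions spanned by the products $u_1\cdots u_m$ with $u_j\in\{1,f_j,g_j\}$. Then at most $\dim\cE$ distinct sets occur among
\[
P(x)=\{\,j\in[1,m] : |f_j(x)|>|g_j(x)|\,\},\qquad x\in S .
\]
\end{proposition}

\begin{proof}
Let $x_1,\ldots,x_r\in S$ be points for which the sets $P_a=P(x_a)$ are distinct. Put
\[
T_a=\{\,j : (f_j(x_a),g_j(x_a))\ne(0,0)\,\}\supset P_a,
\qquad
q_a=\prod_{j\in P_a}f_j\prod_{j\in T_a\setminus P_a}g_j\ \in\cE .
\]
It suffices to show that $q_1,\ldots,q_r$ are linearly independent.

By the choice of the factors,
\begin{equation}
\label{eqn:diagonal}
|q_b(x_b)|=\prod_{j\in T_b}\max\bigl(|f_j(x_b)|,|g_j(x_b)|\bigr)\ne0
\end{equation}
for every $b$. The other values $q_a(x_b)$ have the following two properties.
\begin{enumerate}[(i)]
\item\label{item:zero}
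\emph{If $T_a\not\subset T_b$, then $q_a(x_b)=0$.} Indeed, for $j\in T_a\setminus T_b$ both $f_j$ and $g_j$ vanish at $x_b$, and one of them is a factor of $q_a$.
\item\label{item:small}
\emph{If $T_a=T_b$, then $|q_a(x_b)|\le|q_b(x_b)|$, and the inequality is strict if $P_b\not\subset P_a$.} Indeed, at $x_b$ each factor of $q_a$ is bounded by the corresponding maximum in \eqref{eqn:diagonal}. For $j\in P_b\setminus P_a$ the factor is $g_j$, and $|g_j(x_b)|<|f_j(x_b)|$.
\end{enumerate}

Suppose that $\sum_a c_aq_a=0$, with $c_a\in K$ not all zero. Among the indices with nonzero coefficient, choose $b$ so that $\#T_b$ is smallest; subject to this, $|c_b|$ is largest; and subject to both, $\#P_b$ is largest. We claim that
\begin{equation}
\label{eqn:dominant}
|c_aq_a(x_b)|<|c_bq_b(x_b)|\qquad\text{for all } a\ne b .
\end{equation}
The right side is nonzero, so we may assume $c_a\neq0$. The choice of $b$ leaves three cases.
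\begin{itemize}
\item If $T_a\ne T_b$, then $T_a\not\subset T_b$, because $\#T_a\ge\#T_b$. Apply (\ref{item:zero}).
\item If $T_a=T_b$ and $|c_a|<|c_b|$, apply the weak inequality in (\ref{item:small}).
\item If $T_a=T_b$ and $|c_a|=|c_b|$, then $\#P_a\le\#P_b$ and $P_a\ne P_b$, so $P_b\not\subset P_a$. Apply the strict inequality in (\ref{item:small}).
\end{itemize}
By \eqref{eqn:dominant} and the ultrametric inequality, $\bigl|\sum_a c_aq_a(x_b)\bigr|=|c_bq_b(x_b)|\ne0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Let $\phi$ be a Boolean combination of the atoms $|F_l|\le|G_l|$, $1\le l\le s$, of degree at most $d$ in $\overline X$, and fix $\bar w\in W(K)^n$. Apply Proposition~\ref{prop:independence} to $S=V(K)$ and the $m=sn$ pairs
\[
\bigl(F_l(\cdot,w_j),\,G_l(\cdot,w_j)\bigr),\qquad 1\le l\le s,\quad 1\le j\le n .
\]
The set $P(x)$ records which atoms fail at each $(x,w_j)$, so it determines the $0/1$ pattern of $x$. Every element of $\cE$ is the restriction to $V(K)$ of a polynomial of degree at most $sdn$. Hence the number of patterns is at most $\dim\cE\le\HF_V(sdn)$, which proves (\ref{item:explicit}).

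If $K$ is algebraically closed, quantifier elimination puts any $\phi$ in the form just treated, for some $s$ and $d$. By \eqref{eqn:hilbert},
\[
\chi(n)\le c_V(sdn+1)^k\le c_V(sd+1)^k\,n^k ,
\]
which proves (\ref{item:main}).
\end{proof}

\begin{remark}
When every $g_j$ is zero, $T_a=P_a$ and the $q_a$ are the polynomials of \cite{RBG}. Part (\ref{item:explicit}) of the theorem applies to any valued field, for example $\bbQ_p$. It does not cover the power predicates that are needed to eliminate quantifiers there.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:vcd}}
\label{subsec:vcd}

Replace each free variable of the value sort by $|Z|$, where $Z$ is a new field variable. Since $|\cdot|$ maps $K$ onto $\Gamma\cup\{0\}$, this changes neither $|\overline X|$ nor the function $\chi$. For $A=\{w_1,\ldots,w_n\}$, the set $A\cap X_v$ is determined by the pattern of $v$, so $\pi(n)\le\chi(n)$. Theorem~\ref{thm:patterns}(\ref{item:main}), with $V$ and $W$ affine spaces, now gives $\pi(n)\le C\,n^{|\overline X|}$. \qed

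\subsection{Proof of Theorem~\ref{thm:betti}}
\label{subsec:betti}

Throughout this subsection $K,V,W,\phi$ and $k$ are as in Theorem~\ref{thm:betti}. The \emph{full subcomplex} of a simplicial complex on a set of vertices consists of the simplices all of whose vertices lie in that set.

\begin{lemma}
\label{lem:model}
Let $\bar w\in W(K)^n$. There are a finite simplicial complex $\Sigma$ of dimension at most $k$ and a labelling $\ell$ of its vertices by elements of $\{0,1\}^n$ with the following property. For every $I\subset[1,n]$ and $\tau\in\{0,1\}^I$, the space $\tReali(\tau,\bar w)$ is homotopy equivalent to the full subcomplex $\Sigma_\tau$ on the vertices $v$ with $\ell(v)|_I=\tau$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:HL-retraction} to all the polynomials occurring in $\phi(\cdot,w_1),\ldots,\phi(\cdot,w_n)$. The resulting deformation retraction of $V^\an$ onto $Z$ preserves the truth value of every atom. It therefore restricts to a deformation retraction of $\tReali(\tau,\bar w)$ onto
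\[
U_\tau=Z\cap\tReali(\tau,\bar w).
\]
Moreover, $Z$ and its subsets $Z_j=Z\cap\tReali(\phi(\cdot,w_j),V)$ are identified with real semi-algebraic sets of dimension at most $k$. By Theorem~\ref{thm:triangulation}, we may take them to be unions of open simplices of a finite simplicial complex $\Delta$ of dimension at most $k$. Then each $U_\tau$ is also such a union.

Let $\Delta'$ be the barycentric subdivision of $\Delta$, and let $\Sigma$ be its full subcomplex on the vertices lying in $Z$. Put $\ell(v)_j=1$ if $v\in Z_j$, and $\ell(v)_j=0$ otherwise. Then $\Sigma_\tau$ is the full subcomplex of $\Delta'$ on the vertices lying in $U_\tau$. It remains to retract $U_\tau$ onto it.

Write a point of $\Delta'$ in barycentric coordinates as $x=\sum_v x_v\,v$. The vertices with $x_v>0$ are the barycentres of a chain of simplices of $\Delta$. Let $v(x)$ be the barycentre of the largest simplex in this chain. The points $x$ and $v(x)$ lie in the same open simplex of $\Delta$, so $x\in U_\tau$ if and only if $v(x)\in U_\tau$. In particular $\Sigma_\tau\subset U_\tau$.

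For $x\in U_\tau$ and $t\in[0,1]$, put
\[
\rho_t(x)=\frac{\sum_{v\in U_\tau}x_v\,v+(1-t)\sum_{v\notin U_\tau}x_v\,v}{\sum_{v\in U_\tau}x_v+(1-t)\sum_{v\notin U_\tau}x_v}.
\]
The coefficient of $v(x)$ stays positive. Hence the denominator does not vanish, and $v(\rho_t(x))=v(x)$, so that $\rho_t(x)\in U_\tau$. The map $(t,x)\mapsto\rho_t(x)$ is continuous and fixes $\Sigma_\tau$ pointwise. Since $\rho_0$ is the identity and $\rho_1(U_\tau)\subset\Sigma_\tau$, it is a deformation retraction.
\end{proof}

The next lemma is a form of the Mayer--Vietoris inequalities used in \cite{BPR,Basu,BP}.

\begin{lemma}
\label{lem:MV}
Let $E_1,\ldots,E_n$ be subcomplexes of a finite simplicial complex $\Sigma$ of dimension at most $k$. Put $E_I=\bigcap_{j\in I}E_j$, with $E_\emptyset=\Sigma$. Then for $0\le i\le k$,
\[
b_i(E_{[1,n]})\le\sum_{\substack{J\subset[1,n]\\ \#J\le k-i}}\ \sum_{I\subset J} b_{i+\#J-\#I}(E_I).
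\]
\end{lemma}

\begin{proof}
For disjoint $I,J\subset[1,n]$, let $C(I,J)$ be the rational simplicial chain complex of the pair $\bigl(E_I,\ E_I\cap\bigcup_{l\in J}E_l\bigr)$. It has a basis consisting of the simplices that lie in $E_l$ for every $l\in I$ and for no $l\in J$. Let $h_p(I,J)$ be the dimension of its $p$-th homology group. Thus $h_p(I,\emptyset)=b_p(E_I)$, and $h_p(I,J)=0$ for $p>k$.

Let $j\notin I\cup J$. Sorting the basis according to membership in $E_j$ gives an exact sequence of complexes
\[
0\to C(I\cup\{j\},J)\to C(I,J)\to C(I,J\cup\{j\})\to0 .
\]
Its long exact sequence in homology yields
\begin{align}
h_p(I\cup\{j\},J)&\le h_p(I,J)+h_{p+1}(I,J\cup\{j\}),\label{eqn:up}\\
h_p(I,J\cup\{j\})&\le h_p(I,J)+h_{p-1}(I\cup\{j\},J).\label{eqn:down}
\end{align}
Using \eqref{eqn:up} to remove the elements of the first argument one at a time, we get
\[
h_i([1,n],\emptyset)\le\sum_{J\subset[1,n]}h_{i+\#J}(\emptyset,J).
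\]
The terms with $\#J>k-i$ vanish. Using \eqref{eqn:down} to remove the elements of the second argument one at a time, we get
\[
h_p(\emptyset,J)\le\sum_{I\subset J}h_{p-\#I}(I,\emptyset).
\]
Substituting this, with $p=i+\#J$, into the previous inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Consider the spaces $\tReali(\tau,\bar y)$ with $0\le r\le k$, $\tau\in\{0,1\}^r$ and $\bar y\in W(K)^r$. For fixed $r$ and $\tau$ they form one family parametrized by $W^r$, so by Theorem~\ref{thm:HL-families} they have finitely many homotopy types in all. By Lemma~\ref{lem:model}, each has the homotopy type of a finite complex. Hence all their Betti numbers are at most some constant $B=B_{\phi,V,W}$.

Fix $\bar w\in W(K)^n$, and take $\Sigma$ and $\ell$ from Lemma~\ref{lem:model}. Let $E_j$ be the subcomplex of simplices on whose vertices the $j$-th coordinate of $\ell$ is constant. For $I\subset[1,n]$, the complex $E_I$ is the disjoint union of the subcomplexes $\Sigma_\tau$ with $\tau\in\{0,1\}^I$. Therefore
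\[
b_p(E_I)=\sum_{\tau\in\{0,1\}^I}b_p\bigl(\tReali(\tau,\bar w)\bigr)\qquad\text{for all } p .
\]
If $\#I\le k$, this is at most $2^{\#I}B$. If $I=[1,n]$ and $p=i$, it is the sum we must bound. Since $\sum_{I\subset J}2^{\#I}=3^{\#J}$, Lemma~\ref{lem:MV} gives
\[
\sum_{\sigma\in\{0,1\}^n}b_i\bigl(\tReali(\sigma,\bar w)\bigr)
\le B\sum_{r=0}^{k-i}3^r\binom nr
\le e^3B\,n^{k-i}. \qedhere
\]
\end{proof}

\appendix
\section{Results quoted in the proof of Theorem~\ref{thm:betti}}

\subsection{Semi-algebraic triangulation}

\begin{quoted}[{\cite[Theorem~9.2.1]{BCR}}]
\label{thm:triangulation}
Let $Z\subset\bbR^D$ be a real semi-algebraic set of dimension at most $k$, and let $Z_1,\ldots,Z_n$ be semi-algebraic subsets of $Z$. There is a homeomorphism of $Z$ onto a union of open simplices of a finite simplicial complex of dimension at most $k$, which carries each $Z_j$ onto a union of open simplices.
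\end{quoted}

The reference treats compact sets. To obtain this form, make $Z$ bounded by applying $u\mapsto u/\sqrt{1+u^2}$ in each coordinate. Then triangulate its closure, which has the same dimension, compatibly with $Z,Z_1,\ldots,Z_n$.

\subsection{Two theorems of Hrushovski and Loeser}

Here $K$ is algebraically closed and complete, with $\Gamma\subset\bbR_{>0}$, and $V,W$ are affine varieties over $K$.

\begin{quoted}[{\cite[Theorem~11.1.1 and \S\S14.1--14.2]{HL}}]
\label{thm:HL-retraction}
Let $f_1,\ldots,f_m\in K[V]$. There are a strong deformation retraction $H:[0,1]\times V^\an\to V^\an$ onto a subspace $Z$, and a homeomorphism of $Z$ with a real semi-algebraic set of dimension at most $\dim V$, such that for every $j$:
\begin{enumerate}[\rm(a)]
\item $|f_j(H(t,x))|=|f_j(x)|$ for all $t$ and $x$;
\item under this homeomorphism, the restriction of $|f_j|$ to $Z$ is a real semi-algebraic function.
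\end{enumerate}
\end{quoted}

This is the main theorem of \cite{HL}, over the base $(K;\bbR)$, in our notation. Theorem~11.1.1 there retracts the stable completion of $V$ onto a skeleton that is definably homeomorphic to a definable set over the value group. It allows finitely many definable functions to be preserved, and we take these to be the valuations of the $f_j$. It also allows the skeleton to have dimension $\dim V'$ on each irreducible component $V'$ of $V$. The passage to $V^\an$ is made in \S\S14.1--14.2 there, and no Galois quotient intervenes because $K$ is algebraically closed. Finally, \cite{HL} writes valuations additively. Definable sets and functions over $\bbR\cup\{\infty\}$ are piecewise affine with rational slopes, so they become real semi-algebraic under $\gamma\mapsto e^{-\gamma}$.

\begin{quoted}[{\cite[Theorem~14.3.1(1)]{HL}}]
\label{thm:HL-families}
Let $\psi(\overline X;\overline Y)$ be a Boolean combination of atoms. Only finitely many homotopy types occur among the spaces $\tReali(\psi(\cdot,w),V)$ with $w\in W(K)$.
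\end{quoted}

\begin{thebibliography}{ADHMS16}

\bibitem[ADHMS16]{ADHMS}
M.~Aschenbrenner, A.~Dolich, D.~Haskell, D.~Macpherson and S.~Starchenko,
\emph{Vapnik--Chervonenkis density in some theories without the independence property, I},
Trans. Amer. Math. Soc. \textbf{368} (2016), 5889--5949.

\bibitem[Bas10]{Basu}
S.~Basu, \emph{Combinatorial complexity in o-minimal geometry},
Proc. London Math. Soc. (3) \textbf{100} (2010), 405--428.

\bibitem[BP21]{BP}
S.~Basu and D.~Patel, \emph{VC density of definable families over valued fields},
J. Eur. Math. Soc. \textbf{23} (2021); arXiv:1804.06429.

\bibitem[BPR05]{BPR}
S.~Basu, R.~Pollack and M.-F.~Roy, \emph{On the Betti numbers of sign conditions},
Proc. Amer. Math. Soc. \textbf{133} (2005), 965--974.

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry},
Ergeb. Math. Grenzgeb. (3), vol.~36, Springer, 1998.

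\bibitem[CLO15]{CLO}
D.~Cox, J.~Little and D.~O'Shea, \emph{Ideals, varieties, and algorithms},
4th ed., Springer, 2015.

\bibitem[CEY20]{CEY}
P.~Cubides Kovacsics, M.~Edmundo and J.~Ye,
\emph{Cohomology of algebraic varieties over non-archimedean fields}, arXiv:2005.11229.

\bibitem[HHM08]{HHM}
D.~Haskell, E.~Hrushovski and D.~Macpherson,
\emph{Stable domination and independence in algebraically closed valued fields},
Lecture Notes in Logic, vol.~30, Cambridge University Press, 2008.

\bibitem[HL16]{HL}
E.~Hrushovski and F.~Loeser,
\emph{Non-archimedean tame topology and stably dominated types},
Annals of Mathematics Studies, vol.~192, Princeton University Press, 2016.

\bibitem[JP14]{JP}
D.~Jensen and S.~Payne,
\emph{Tropical independence I: Shapes of divisors and a proof of the Gieseker--Petri theorem},
Algebra Number Theory \textbf{8} (2014), 2043--2066.

\bibitem[Rob56]{Rob}
A.~Robinson, \emph{Complete theories}, North-Holland, 1956.

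\bibitem[RBG01]{RBG}
L.~R\'onyai, L.~Babai and M.~K.~Ganapathy,
\emph{On the number of zero-patterns of a sequence of polynomials},
J. Amer. Math. Soc. \textbf{14} (2001), 717--735.

\end{thebibliography}

\end{document}
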